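\documentclass{amsart}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage{amssymb, enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mreg}{\mathcal{M}^{\mathrm{reg}}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tomega}{\widetilde{\omega}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
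\newcommand{\tgamma}{\widetilde{\gamma}}
\newcommand{\talpha}{\widetilde{\alpha}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pH}{{}^{\mathrm{p}}\cH}
\newcommand{\pD}{{}^{\mathrm{p}}D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Integral Open/Closed Correspondence for Hori-Vafa Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open/closed correspondence relates a toric Calabi-Yau 3-orbifold with a framed Aganagic-Vafa brane to a toric Calabi-Yau 4-orbifold. Near the large radius limit, Yu constructed a period-preserving map from relative 3-cycles to 4-cycles on the Hori-Vafa mirrors, showed that it is bijective over $\bQ$, and conjectured that it is bijective over $\bZ$. We prove this conjecture. The inverse map extends canonically to all values of the parameters, to all dimensions, and to any number of branes, and it identifies the variations of integral mixed Hodge structures over the entire regular locus. For one brane in dimension three we determine exactly when the correspondence holds in integral cohomology: each singular point of the mirror curve must be a cusp away from the brane, or a node with the brane as a branch. A version with compact supports holds without any hypothesis.
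\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The B-model open/closed correspondence}
Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} predicted that the disk invariants of a toric Calabi-Yau 3-fold $\cX$ with a framed Aganagic-Vafa brane \cite{AV00} are closed invariants of a toric Calabi-Yau 4-fold $\tcX$. For outer branes this is a theorem of Liu-Yu \cite{LY21,LY22}, valid also for orbifolds. On the mirror side one compares the Hori-Vafa varieties \cite{HV00}
$$
  \cX^\vee = \{uv = H(X,Y)\}, \qquad \tcX^\vee = \{uv = H(X,Y) + Z\,G(X,Y)\},
$$
where $u,v \in \bC$ and $X,Y,Z \in \bC^*$. The coefficients of the Laurent polynomial $H$ are the closed moduli. The open modulus $x \in \bC^*$ and the framing $f = \fb/\fa$, with $\fa,\fb$ coprime, enter through the binomial
\begin{equation}\label{eqn:Binomial}
  G = 1 + x^{\fa}X^{-\fa}Y^{-\fb}.
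\end{equation}
Following \cite{LMW02}, the brane is represented by the divisor $\cY = \cX^\vee \cap \{G=0\}$.

The closest earlier work is that of Yu \cite{Yu25}. It treats an outer brane and parameters in a small domain $\tU_\epsilon$ near the large radius limit, on which the Laurent polynomials are regular in the sense of Batyrev \cite{Batyrev93}. Over this domain, \cite[Theorem 1.3]{Yu25} provides an injection
\begin{equation}\label{eqn:Iota}
  \iota: H_3(\cX^\vee, \cY; \bZ) \to H_4(\tcX^\vee; \bZ)
\end{equation}
with finite cokernel which multiplies periods by $\tpi$, and \cite[Theorem 1.5]{Yu25} identifies the variations of mixed Hodge structures (VMHS) on the dual groups with complex coefficients. Yu conjectured that $\iota$ is surjective \cite[Remark 1.4]{Yu25}.

We prove the conjecture and then determine how far the integral correspondence extends. It is convenient to work in greater generality. Let $n, s \ge 1$, let $G_0 = H, G_1, \dots, G_s$ be arbitrary nonzero Laurent polynomials on $T = (\bC^*)^n$, and set
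\begin{equation}\label{eqn:Mirrors}
\begin{gathered}
  \cX^\vee := \{uv = H\} \subset \bC^2 \times T, \qquad \cY := \cX^\vee \cap \{G_1 \cdots G_s = 0\},\\
  \tcX^\vee := \{uv = \tH\} \subset \bC^2 \times T \times (\bC^*)^s, \qquad \tH := H + Z_1G_1 + \dots + Z_sG_s.
\end{gathered}
\end{equation}
These varieties carry volume forms $\Omega$ and $\tOmega$. The setting of \cite{Yu25} has $n=2$, $s=1$, and $G_1 = G$. Nothing is assumed about the Newton polytopes, so inner branes and all rational framings are included.

\subsection{Integral cycles and periods}
The natural map goes from closed cycles to open cycles.

\begin{theorem}[See Theorem \ref{thm:Main}, Corollary \ref{cor:Conjecture}]\label{thm:IntroCycles}
There is a canonical homomorphism
$$
  \rho: H_{n+s+1}(\tcX^\vee; \bZ) \to H_{n+1}(\cX^\vee, \cY; \bZ) \qquad \text{with} \qquad \int_{\tGamma} \tOmega = (\tpi)^s \int_{\rho(\tGamma)} \Omega.
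$$
It is an isomorphism if the $s+1$ divisors $\{G_j = 0\} \subset T$ are smooth and any $s$ of them meet transversally.

In particular, for one Aganagic-Vafa brane, $\rho$ is an isomorphism whenever $\cX^\vee$ is smooth. Over $\tU_\epsilon$ its inverse is the map \eqref{eqn:Iota}, which is therefore an isomorphism over $\bZ$.
\end{theorem}

For one brane, both $\cY$ and $\tcX^\vee$ may be singular, and no condition at infinity is needed.

The proof shows that both groups equal $H_n(T,E;\bZ)$, where $E = \{G_0 \cdots G_s = 0\}$. On the open side this follows from the conic fibration. On the closed side we project to $T$, whereas \cite{Yu25} projects to the $Z$-coordinate. The statement then becomes local on $T$ and can be checked with integer coefficients on stalks.

\subsection{Variations of integral mixed Hodge structures}
The map $\rho$ is the transpose of a homomorphism
$$
  \Phi: H^{n+1}(\cX^\vee, \cY; \bZ) \to H^{n+s+1}(\tcX^\vee; \bZ).
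$$
Fix the Newton polytopes of the $G_j$, and let $\Mreg$ be the Zariski open set of coefficients for which $\tH$ is regular.

\begin{theorem}[See Theorem \ref{thm:Main}]\label{thm:IntroVMHS}
Over all of $\Mreg$, the map $(\tpi)^s\Phi$ is an isomorphism of integral VMHS
$$
  H^{n+1}(\cX^\vee, \cY; \bZ) \cong H^{n+s+1}(\tcX^\vee; \bZ) \otimes \bZ(s),
$$
and it sends $[\Omega]$ to $[\tOmega]$.
\end{theorem}

Thus a single map accounts for the lattices, the periods, the Hodge structures, and the global monodromy. The proof does not use the combinatorial presentation of the Hodge structures employed in \cite{Yu25}.

\subsection{Singular mirrors}
Since $\Phi$ is defined for all parameters, one can ask exactly when it is bijective. For one brane in dimension three we give the full answer. Let $C = \{H=0\}$ be the mirror curve, viewed as a possibly non-reduced divisor, and let $D = \{G=0\}$. By a \emph{cusp} we mean any reduced singular point with a single branch.

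\begin{theorem}[See Theorem \ref{thm:Threefold}]\label{thm:IntroSharp}
Let $n=2$, $s=1$, let $G_1$ be the binomial \eqref{eqn:Binomial}, and let $H$ be any nonzero Laurent polynomial. Then $\Phi$ is an isomorphism if and only if every singular point of $C$ is either a cusp not lying on $D$, or an ordinary node having $D$ as a branch.
\end{theorem}

A cusp on $D$ preserves the correspondence over $\bQ$ but not over $\bZ$. In this case we compute the image of $\rho$ (Proposition \ref{prop:Index}), and every integer $m \ge 2$ occurs as its index (Example \ref{ex:Index}). Theorem \ref{thm:IntroSharp} is deduced from a criterion for general $n$ and $s$ (Theorem \ref{thm:Criterion}).

These failures disappear if one works with compact supports. Let
$$
  \cX^\vee_{\log} := \{(y, \zeta_1, \dots, \zeta_s) \in \cX^\vee \times (S^1)^s : G_j(y) = |G_j(y)|\,\zeta_j \text{ for } j = 1, \dots, s\}
$$
be the real oriented blowup of $\cX^\vee$ along the branes, as in \cite{KN99}.

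\begin{theorem}[See Theorem \ref{thm:Compact}]\label{thm:IntroCompact}
For all $n$, $s$, and $H, G_1, \dots, G_s$, there is an isomorphism
$$
  H_c^{n+s+1}(\tcX^\vee; \bZ) \cong H_c^{n+1}(\cX^\vee_{\log}; \bZ).
$$
\end{theorem}

Over $\Mreg$, Poincar\'e duality identifies these groups with those of Theorem \ref{thm:IntroCycles}.

\subsection{Related and future works}

\subsubsection{Sources of the method}
The reduction from a Hori-Vafa mirror to a torus relative to a hypersurface is due to Doran-Kerr \cite{DK11} and Chan-Lau-Tseng \cite{CLT13}; see \cite{Stienstra98,KM10} for its Hodge theory. Lemma \ref{lem:Conic} is a relative form of it. Passing from $G_0, \dots, G_s$ to $\tH$ is the classical Cayley trick \cite{DKh87,GKZ90}, and Lee-Zhang \cite{LZ19} describe solutions of the associated hypergeometric systems by relative cohomology. Theorem \ref{thm:Cayley} is a version of this trick for pairs, with integer coefficients. For compact 3-folds, Aganagic-Beem \cite{AB09} relate relative 3-cycles to 4-cycles on a different non-compact 4-fold.

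\subsubsection{The A-model}
Fang-Liu-Yu-Zong \cite{FLYZ25} identify the lattice $H_3(\cX^\vee;\bZ)$ with the compactly supported $K$-group of $\cX$. Yu-Zhang-Zong \cite{YZZ25} prove a Gromov-Witten correspondence between $s$ branes and a toric Calabi-Yau $(3+s)$-orbifold, and suggest developing its B-model. Our theorems give such a B-model correspondence for the polynomial $\tH$ obtained by repeating the one-brane construction for each brane.

\subsubsection{Remaining cases}
Beyond Theorem \ref{thm:IntroSharp}, our necessary and sufficient condition assumes that $\tcX^\vee$ is smooth over a neighborhood of the locus where transversality fails. For $n \ge 3$ it also assumes that this locus is finite. We do not classify the other degenerations. Remark \ref{rem:NonIsolated} shows that the finiteness assumption cannot simply be dropped.

\subsection{Organization of the paper}
Section \ref{sect:Mirrors} fixes notation and reduces both mirrors to pairs in tori. Section \ref{sect:Cayley} proves the local statement on which everything else rests. We then treat:
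\begin{itemize}
  \item Section \ref{sect:Cycles}: cycles, periods, and VMHS (Theorems \ref{thm:IntroCycles}, \ref{thm:IntroVMHS});
  \item Section \ref{sect:Singular}: singular mirrors (Theorem \ref{thm:IntroSharp});
  \item Section \ref{sect:Compact}: compact supports (Theorem \ref{thm:IntroCompact}).
\end{itemize}

\section{Hori-Vafa mirrors and conic fibrations}\label{sect:Mirrors}
In this section, we express the cohomology of both mirrors through pairs in algebraic tori.

\subsection{Conventions and standard results}
Varieties are complex and carry the classical topology. The coefficient ring $\Lambda$ is $\bZ$ or a field, and (co)homology has coefficients in $\bZ$ unless indicated. For an open subset $O$, the sheaf $\Lambda_O$ is the constant sheaf on $O$ extended by zero. Tensor products of complexes are derived, and $\bD$ is Verdier duality. Zero loci of functions are called smooth if they are smooth as schemes. We use the formalism of constructible sheaves \cite{Dimca04} and the following results.

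\begin{enumerate}[label=(\Alph*)]
  \item\label{fact:Artin} \emph{Artin vanishing} \cite{BBD82,Dimca04}. A constructible sheaf on an affine variety of dimension $d$ has no cohomology in degrees above $d$. Over a field, if $h$ is an affine morphism, then $Rh_!$ preserves the subcategory $\pD^{\ge 0}$ of the perverse $t$-structure. If $h$ is an affine open embedding, then $h_!$ and $Rh_*$ preserve perverse sheaves.

  \item\label{fact:Hattori} \emph{Generic arrangements} \cite{Hattori75,OT92}. Let $\Pi = \{1 + w_1 + \dots + w_s = 0\} \subset (\bC^*)^s$. The restriction $H^k((\bC^*)^s; \Lambda) \to H^k(\Pi; \Lambda)$ is bijective for $k<s$, and $H^k(\Pi;\Lambda) = 0$ for $k \ge s$.

  \item\label{fact:Saito} \emph{Mixed Hodge modules} \cite{Saito90,Saito00}. Direct and inverse images and their adjunctions lift to the derived categories of mixed Hodge modules. A morphism there is invertible if the underlying morphism of complexes of $\bQ$-sheaves is. The resulting mixed Hodge structures (MHS) on the cohomology of pairs are those of Deligne \cite{Deligne74}.
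\end{enumerate}

If $V$ is affine of dimension $d$ and $A \subset V$ is a closed subvariety, then \ref{fact:Artin} and the universal coefficient theorem give
\begin{equation}\label{eqn:UCT}
  H^d(V,A;\Lambda) = H^d(V,A) \otimes \Lambda, \qquad H_d(V,A) = \Hom(H^d(V,A), \bZ).
\end{equation}
We write $\bZ(s) = (\tpi)^s\bZ$ for the Tate Hodge structure of type $(-s,-s)$.

\subsection{Open and closed geometries}
Keep the notation \eqref{eqn:Mirrors}, and let $X_1, \dots, X_n$ be the coordinates on $T$. Let $\bG = (\bC^*)^s$ have coordinates $Z_1, \dots, Z_s$, and let $\bT \subset \bG$ be the compact torus with its standard orientation. Put
$$
  D_j := \{G_j = 0\}, \qquad E := D_0 \cup \dots \cup D_s, \qquad U := T \setminus E, \qquad S := \{\tH = 0\} \subset T \times \bG.
$$
We also write $C = D_0$, and $D = D_1$ when $s=1$. The variety $\cX^\vee$ is smooth exactly when $C$ is, and $\tcX^\vee$ is smooth exactly when $S$ is. Define
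$$
  \omega := \frac{dX_1}{X_1} \wedge \dots \wedge \frac{dX_n}{X_n}, \qquad \tomega := \omega \wedge \frac{dZ_1}{Z_1} \wedge \dots \wedge \frac{dZ_s}{Z_s}.
$$
The volume forms are the Poincar\'e residues on the smooth loci of the mirrors. Where $u \neq 0$ they are given by
$$
  \Omega = \frac{du}{u} \wedge \omega, \qquad \tOmega = \frac{du}{u} \wedge \tomega.
$$

\begin{definition}\label{def:Sigma}
Let $\Sigma \subseteq E$ be the Zariski closed set of points $t$ with the following property: for some nonempty \emph{proper} subset $I \subset \{0, \dots, s\}$, the functions $G_i$, $i \in I$, vanish at $t$ and have linearly dependent differentials there.
\end{definition}

The hypothesis of Theorem \ref{thm:IntroCycles} says that $\Sigma = \emptyset$. If $s=1$ and $G_1$ is the binomial \eqref{eqn:Binomial}, then $D \cong \bC^*$ is smooth and $\Sigma$ is the singular locus of $C$.

A Laurent polynomial is \emph{regular} \cite{Batyrev93} if, for each face of its Newton polytope including the polytope itself, the sum of the terms on that face has smooth zero locus in the torus. By \cite[Assumption 5.3]{Yu25}, the domain $\tU_\epsilon$ maps to the regular locus $\Mreg$.

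\begin{lemma}\label{lem:Regular}
Over $\Mreg$ we have $\Sigma = \emptyset$, and the families $(T; D_0, \dots, D_s)$ and $(T \times \bG, S)$ have compactifications with relative normal crossings. In particular they are topologically locally trivial.
\end{lemma}

\begin{proof}
For $w \in \bR^n$, let $G_j^w$ be the sum of the terms of $G_j$ of lowest $w$-weight. For each nonempty $I$, the polynomial $\sum_{i \in I} Z_iG_i^w$, with $Z_0 = 1$, is the part of $\tH$ on a face. A linear relation with support $I$ among the $dG_i^w$, at a common zero of the $G_i^w$ with $i \in I$, would give a singular point of its zero locus. Hence any subcollection of the divisors $\{G_j^w = 0\}$ meets transversally. The case $w=0$ gives $\Sigma = \emptyset$.

Take a smooth projective toric compactification of $T$ whose fan refines the normal fans of the Newton polytopes. The closures of the $D_j$ are cut out on each orbit by the $G_j^w$ for a suitable $w$, so together with the toric boundary they have normal crossings \cite{Khovanskii77}. The same holds for $S$ in a toric compactification of $T \times \bG$. Both compactifications depend only on the polytopes, and Ehresmann's theorem gives local triviality.
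\end{proof}

\subsection{Conic fibrations}
Let $B$ be a torus of dimension $d$, let $F$ be a nonzero Laurent polynomial on $B$, and let $A \subsetneq B$ be a closed subvariety. Set $A' = A \cup \{F=0\}$ and $V = \{uv = F\}$, with projection $\pi: V \to B$. The open set $\{u \neq 0\} \subset V$ is $\bC^* \times B$.

\begin{lemma}[Cf. \cite{DK11,CLT13}]\label{lem:Conic}
The restriction maps
$$
  H^{d+1}(V, \pi^{-1}A) \leftarrow H^{d+1}(V, \pi^{-1}A') \to H^{d+1}(\bC^* \times (B,A')) = H^1(\bC^*) \otimes H^d(B,A')
$$
are isomorphisms of integral MHS.
\end{lemma}

\begin{proof}
Fix the point of $B$ and the arguments of $u$ and $v$, and shrink $|u|^2-|v|^2$ linearly to zero. This is a deformation retraction of $V$, over $B$, onto $M = V \cap \{|u| = |v|\}$. On $\{|u|=1\} = S^1 \times B$ it gives a proper surjection onto $M$ which collapses the circles over $\{F=0\}$ and is injective elsewhere. Therefore
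$$
  S^1 \times (B,A') \to (M, M|_{A'}), \qquad \pi: (M|_{A'}, M|_A) \to (A',A)
$$
are proper relative homeomorphisms and induce isomorphisms on cohomology. The first shows that the right arrow is bijective. By \ref{fact:Artin}, $H^k(A',A) = 0$ for $k \ge d$, so the second and the sequence of a triple show that the left arrow is bijective. The last equality is the K\"unneth formula, as $H^{d+1}(B,A') = 0$. Both arrows are induced by algebraic maps of pairs, so they respect the MHS.
\end{proof}

Applying the lemma to the two mirrors, we obtain isomorphisms of Hodge type $(-1,-1)$
$$
  \alpha^*: H^{n+1}(\cX^\vee, \cY) \xrightarrow{\sim} H^n(T,E), \qquad \talpha^*: H^{n+s+1}(\tcX^\vee) \xrightarrow{\sim} H^{n+s}(T \times \bG, S).
$$
Their transposes $\alpha$, $\talpha$ send a relative cycle to its preimage in $\{|u|=|v|\}$. By Lemma \ref{lem:Regular} and the description of $M$ as a quotient of $S^1 \times B$, they are isomorphisms of local systems over $\Mreg$. A holomorphic form of top degree vanishes on every hypersurface and so defines a relative class. Restricting to $\{u \neq 0\}$ gives
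\begin{equation}\label{eqn:ConicPeriods}
  \alpha^*[\Omega] = \tpi\,[\omega], \qquad \talpha^*[\tOmega] = \tpi\,[\tomega].
\end{equation}
When a mirror is singular, we take \eqref{eqn:ConicPeriods} as the definition of the class of its volume form. This amounts to integrating over the representatives $\alpha(\gamma)$ and $\talpha(\tgamma)$.

\section{A relative Cayley trick}\label{sect:Cayley}
In this section, we compare the pairs $(T,E)$ and $(T \times \bG, S)$ locally on $T$. We allow $T$ to be replaced by any smooth irreducible variety $B$ with nonzero regular functions $G_0, \dots, G_s$, and define $\tH$, $E$, $U$, $S$, $\Sigma$ as before. Let $p: B \times \bG \to B$ be the projection and $e: U \to B$ the inclusion. Set
$$
  \cF := \Lambda_{(B \times \bG) \setminus S}, \qquad \cK := Rp_*\cF,
$$
so that $H^k(B, \cK) = H^k(B \times \bG, S; \Lambda)$ and $H^k(B, \Lambda_U) = H^k(B,E;\Lambda)$.

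\subsection{The comparison morphism}\label{sect:Comparison}
Consider the composition
$$
  \tau: \cK \to Rp_*\Lambda \to R^sp_*\Lambda[-s] = \Lambda_B[-s].
$$
On cohomology it is the slant product with $\bT$, with the sign fixed by $\langle \tau c, \gamma \rangle = \langle c, \gamma \times \bT \rangle$. Over $U$, the substitution $w_j = Z_jG_j/G_0$ identifies $(U \times \bG, S|_U)$ with the product $U \times (\bG, \Pi)$. By \ref{fact:Hattori}, $H^*(\bG, \Pi; \Lambda)$ is concentrated in degree $s$ and maps bijectively to $H^s(\bG;\Lambda)$. Hence $\tau$ is an isomorphism over $U$. By adjunction, its inverse extends to a unique morphism
$$
  \phi: \Lambda_U[-s] \to \cK,
$$
and $\tau \circ \phi$ is the shift of the inclusion $\Lambda_U \to \Lambda_B$. Since a morphism out of $\Lambda_U$ is determined by its restriction to $U$, the morphism $\phi$ is compatible with change of coefficients and with the base change map for any $B_1 \to B$.

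\begin{theorem}\label{thm:Cayley}
The morphism $\phi$ is an isomorphism over $B \setminus \Sigma$.
\end{theorem}

Let $\cJ$ denote the derived direct image of $\Lambda$ under $\bC^* \hookrightarrow \bC$. It is also the derived direct image of $\Lambda$ under the proper map $[0,\infty) \times S^1 \to \bC$ of polar coordinates. Therefore
\begin{equation}\label{eqn:Acyclic}
  R\Gamma_c(\bC, \cJ) = 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
We must show that $\cK_t = 0$ for $t \in E \setminus \Sigma$. Let $\kappa: B \times \bG \to B \times \bP^s$ be the inclusion given by $Z_j = z_j/z_0$, and let $\overline{S} = \{\sum_j z_jG_j = 0\} \subset B \times \bP^s$.

We claim that $R\kappa_*\cF$ has zero stalk at every point $(t,z) \in \overline{S}$. This is clear if $z \in \bG$. Otherwise $I = \{i : z_i \neq 0\}$ is a proper subset of $\{0, \dots, s\}$. Work in a chart $z_{i_0} = 1$ with $i_0 \in I$, and put $h = \sum_j z_jG_j$. Suppose that $dh$ at $(t,z)$ is a combination of the $dz_j$ with $j \notin I$. Then
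$$
  G_i(t) = 0 \quad \text{for } i \in I \setminus \{i_0\}, \qquad \sum_{i \in I} z_i\, dG_i(t) = 0,
$$
and $h(t,z) = 0$ gives $G_{i_0}(t) = 0$. This contradicts $t \notin \Sigma$. So $h$ and the $z_j$ with $j \notin I$ are part of a local coordinate system. On a small polydisk in these coordinates, the pair $(B \times \bG, S)$ is the product of the acyclic pair $(\{|h|<\epsilon\}, \{0\})$ with disks and punctured disks. The claim follows.

Away from $\overline{S}$ we have $R\kappa_*\cF = R\kappa_*\Lambda$, which is pulled back from $\bP^s$. The complement of $\overline{S}$ in $\{t\} \times \bP^s$ is the possibly empty affine space
$$
  A_t = \Big\{z \in \bC^{s+1} : \sum_j z_jG_j(t) = 1\Big\}.
$$
By proper base change and the claim, $\cK_t = R\Gamma_c(A_t, \cA)$, where $\cA$ is the derived direct image of $\Lambda$ from the open set $\{z_0 \cdots z_s \neq 0\}$ of $A_t$. As $t \in E$, we have $G_a(t) = 0$ for some $a$, and $z_a$ does not occur in the equation of $A_t$. Thus $A_t$ splits off a factor $\bC$ with coordinate $z_a$, and $\cA$ is an external product with the factor $\cJ$. The K\"unneth formula and \eqref{eqn:Acyclic} give $\cK_t = 0$.
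\end{proof}

\subsection{The dual statement}
For a regular function $g$ on a variety, put $\cJ_g := g^*\cJ$. Its stalk is $\Lambda$ where $g \neq 0$ and $R\Gamma(S^1, \Lambda)$ where $g=0$.

\begin{proposition}\label{prop:Dual}
Let $d = \dim B$.
\begin{enumerate}[label=(\roman*)]
  \item We have $Rp_!\cJ_{\tH} \cong \cJ_{G_0} \otimes \dots \otimes \cJ_{G_s}[-s]$.
  \item If $S$ is smooth, then $\bD\cK \cong \cJ_{G_0} \otimes \dots \otimes \cJ_{G_s}[2d+s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S$ is smooth, then $\tH$ is a submersion near $S$. Hence $\bD\cF = \cJ_{\tH}[2d+2s]$ and
\begin{equation}\label{eqn:DualK}
  \bD\cK = Rp_!\cJ_{\tH}[2d+2s].
\end{equation}
So (ii) follows from (i). Both sides of (i) commute with base change, so it suffices to treat $B = \bC^{s+1}$ with its coordinate functions. There $S$ is smooth and $\Sigma = \emptyset$. Theorem \ref{thm:Cayley} gives
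$$
  \bD\cK \cong \bD(\Lambda_U[-s]) = Re_*\Lambda[2d+s] = \cJ^{\boxtimes (s+1)}[2d+s],
$$
and we conclude by \eqref{eqn:DualK}.
\end{proof}

\section{Cycles, periods, and mixed Hodge structures}\label{sect:Cycles}
In this section, we return to $B = T$ and prove the integral correspondence. We keep the letter $\phi$ for the induced map on cohomology, and define $\Phi$ as the composition
\begin{equation}\label{eqn:Phi}
  H^{n+1}(\cX^\vee, \cY) \xrightarrow{\ \alpha^*\ } H^n(T,E) \xrightarrow{\ \phi\ } H^{n+s}(T \times \bG, S) \xrightarrow{(\talpha^*)^{-1}} H^{n+s+1}(\tcX^\vee).
\end{equation}
Let $\rho$ be its transpose under \eqref{eqn:UCT}.

\subsection{The correspondence}

\begin{theorem}\label{thm:Main}
Let $H, G_1, \dots, G_s$ be nonzero Laurent polynomials.
\begin{enumerate}[label=(\roman*)]
  \item The map $(\tpi)^s\Phi: H^{n+1}(\cX^\vee, \cY) \to H^{n+s+1}(\tcX^\vee) \otimes \bZ(s)$ is a morphism of integral MHS.
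  \item It sends $[\Omega]$ to $[\tOmega]$. Equivalently, $\int_{\tGamma} \tOmega = (\tpi)^s \int_{\rho(\tGamma)} \Omega$ for all $\tGamma$.
  \item If $\Sigma = \emptyset$, then $\Phi$ and $\rho$ are isomorphisms.
  \item Over $\Mreg$, the map in (i) is an isomorphism of integral VMHS.
\end{enumerate}
\end{theorem}

The period identity will follow from (i) and the next lemma.

\begin{lemma}\label{lem:TopHodge}
Let $B$ be a torus of dimension $d$, with nonzero invariant holomorphic $d$-form $\omega_B$, and let $A \subsetneq B$ be a closed subvariety. Then $[\omega_B] \in F^dH^d(B,A;\bC)$, and $F^dH^d(B,A;\bC) \to H^d(B;\bC)$ is injective.
\end{lemma}

\begin{proof}
Take a log resolution of $(B,A)$ which is an isomorphism outside $A$. Compactify it by a divisor $\partial$ having normal crossings with the closure $\overline{A}$ of the preimage of $A$. The complex $\Omega^\bullet(\log(\overline{A} + \partial))(-\overline{A})$, filtered by degree, computes $H^*(B,A;\bC)$ with its Hodge filtration \cite{PS08}. Its top term is $\Omega^d(\log \partial)$. The form $\omega_B$ is a section of this sheaf, being a product of logarithmic differentials of units. This proves the first assertion. The second follows from the sequence of the pair, strictness of morphisms of MHS, and the vanishing $F^dH^{d-1}(A;\bC) = 0$ \cite[Th\'eor\`eme 8.2.4]{Deligne74}.
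\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
(i) Take $\Lambda = \bQ$. By \ref{fact:Saito}, $\tau$ lifts to a morphism $\cK \to \bQ_T(-s)[-s]$ of complexes of mixed Hodge modules, since $H^s(\bG;\bQ) = \bQ(-s)$. The lift is invertible over $U$ because $\tau$ is. So $\phi$ lifts to a morphism $\bQ_U(-s)[-s] \to \cK$, and the middle arrow of \eqref{eqn:Phi} has type $(s,s)$. The outer arrows are covered by Lemma \ref{lem:Conic}.

(ii) By (i) and Lemma \ref{lem:TopHodge}, the classes $(\tpi)^s\phi[\omega]$ and $[\tomega]$ both lie in $F^{n+s}H^{n+s}(T \times \bG, S;\bC)$. On this space $\tau$ is injective, by the same lemma and because the slant product $H^{n+s}(T \times \bG) \to H^n(T)$ is bijective. Both classes are sent by $\tau$ to $(\tpi)^s[\omega]$, so they are equal. Now apply \eqref{eqn:ConicPeriods}.

(iii) This is Theorem \ref{thm:Cayley} with $\Lambda = \bZ$.

(iv) By Lemmas \ref{lem:Regular} and \ref{lem:Conic}, both sides are VMHS over $\Mreg$. By (i) and (iii), the map is an isomorphism of MHS on each fiber. To see that it is flat, construct $\phi$ for the universal polynomials on $B = T \times \Mreg$. Over a small ball in $\Mreg$, the cohomology of each total pair restricts bijectively to every fiber. These restrictions commute with $\phi$ by Section \ref{sect:Comparison}.
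\end{proof}

\subsection{Comparison with Yu's cycles}
We show next that $\rho$ can be computed away from $E$. Let $N$ be a closed regular neighborhood of $E$ for a subanalytic triangulation of $(T,E)$, so that $E \hookrightarrow N$ is a homotopy equivalence.

\begin{lemma}\label{lem:Recognition}
Let $\gamma \in H_n(T,E)$ and $\tgamma \in H_{n+s}(T \times \bG, S)$. If $\tgamma = \gamma \times \bT$ in $H_{n+s}(T \times \bG, S \cup (N \times \bG))$, then $\rho(\talpha(\tgamma)) = \alpha(\gamma)$.
\end{lemma}

\begin{proof}
The closure of $O = T \setminus N$ lies in $U$, over which $(T \times \bG, S)$ is a product. Hence $Rp_*(\cF \otimes \bZ_{O \times \bG}) = \cK \otimes \bZ_O$, and $\tau$ identifies this complex with $\bZ_O[-s]$. Under this identification, its map to $\cK$ is the restriction of $\phi$ to $\bZ_O[-s]$.

So for each $c \in H^n(T,E) = H^n(T,N)$ there is a class $\widetilde{c} \in H^{n+s}(T \times \bG, S \cup (N \times \bG))$ whose slant product with $\bT$ is $c$ and whose image in $H^{n+s}(T \times \bG, S)$ is $\phi(c)$. Then
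$$
  \langle \phi(c), \tgamma \rangle = \langle \widetilde{c}, \gamma \times \bT \rangle = \langle c, \gamma \rangle,
$$
and the lemma follows from \eqref{eqn:UCT}.
\end{proof}

\begin{corollary}\label{cor:Conjecture}
The map $\iota$ of \cite[Theorem 1.3]{Yu25} is the inverse of $\rho$. In particular it is an isomorphism over $\bZ$, and it does not depend on the choices made in its construction.
\end{corollary}

\begin{proof}
The map $\iota$ is defined in \cite[Lemma 5.13]{Yu25} on $H_3(\cX^\vee)$ and in \cite[Lemma 5.15]{Yu25} on generators of a complementary summand. In both cases it has the form
$$
  \iota(\alpha(\gamma)) = \talpha(\tgamma_1 + \tgamma_2).
$$
Here $\tgamma_1$ is swept out by small deformations $\gamma_Z$ of the compact chain $\gamma$ as $Z$ runs over a sufficiently small, positively oriented circle $|Z| = \epsilon'$. In the first case, $\partial\gamma_Z$ lies on the curve $\{H + ZG = 0\}$, so that $\talpha(\tgamma_1)$ is the tube around $\alpha(\gamma)$, and $\tgamma_2 = 0$. In the second case, $\tgamma_2$ is a homotopy which moves part of $\partial\tgamma_1$ into $S$ and changes only the $Z$-coordinate.

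For small $\epsilon'$, the boundaries of the deformed chains stay in $N$ throughout the deformation. Thus $\tgamma_2$ lies in $N \times \bC^*$, and $\tgamma_1$ is homotopic to $\gamma \times \bT$ relative to $N \times \bC^*$. Lemma \ref{lem:Recognition} gives $\rho \circ \iota = \mathrm{id}$. Over $\tU_\epsilon$ the curve $C$ is smooth, so $\rho$ is bijective by Theorem \ref{thm:Main}(iii).
\end{proof}

\begin{example}\label{ex:C3}
Take $\cX = \bC^3$ and $f=1$, the running example of \cite{Yu25}. Then $H = X+Y+1$ and $D = \{XY = -x\}$. Since $C$ is smooth, $\rho$ is an isomorphism for every $x \in \bC^*$. This includes $x = -1/4$, where $D$ is tangent to $C$ and both $\cY$ and $\tcX^\vee$ are singular.

For $-1/4 < x < 0$ the curves meet in two real points. As $H_1(C) \to H_1(T)$ is bijective, the sequence of the pair shows that $H_2(T,E)$ has a basis of three classes. They are the compact 2-torus, a chain joining a generator of $H_1(D)$ to a loop on $C$, and the real region
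$$
  \{X, Y<0, \ X+Y \ge -1, \ XY \ge -x\}.
$$
Their images under $\rho^{-1} \circ \alpha$ form a $\bZ$-basis of $H_4(\tcX^\vee)$.
\end{example}

\section{Singular mirrors}\label{sect:Singular}
In this section, we study $\Phi$ when $\Sigma$ is nonempty. We write $\Phi_\Lambda = \Phi \otimes \Lambda$. By \eqref{eqn:UCT}, this is the map \eqref{eqn:Phi} with coefficients in $\Lambda$.

\subsection{Homological normal crossings}
For $t \in T$, let $U_t$ be the intersection of $U$ with a small ball around $t$, and let $J(t) = \{j : G_j(t) = 0\}$. The arguments of the $G_j$ with $j \in J(t)$ induce a map
$$
  \theta_t: H^*((S^1)^{J(t)}; \Lambda) \to H^*(U_t; \Lambda).
$$

\begin{definition}
The tuple $(G_0, \dots, G_s)$ has \emph{$\Lambda$-normal crossings} at $t$ if $\theta_t$ is bijective.
\end{definition}

\begin{theorem}\label{thm:Criterion}
Suppose that $S$ is smooth over a nonempty Zariski open set $B \subseteq T$ containing $\Sigma$. Consider the conditions:
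\begin{enumerate}[label=(\roman*)]
  \item $(G_0, \dots, G_s)$ has $\Lambda$-normal crossings at every point of $B$;
  \item $\Phi_\Lambda$ is bijective;
  \item $\Phi_\Lambda$ is surjective.
\end{enumerate}
Then (i) implies (ii). If $n=2$ or $\Sigma$ is finite, the three conditions are equivalent.
\end{theorem}

\begin{proof}
Define $\cN$ by the distinguished triangle
\begin{equation}\label{eqn:Triangle}
  \cN \to \bD(\cK[n+s]) \xrightarrow{\ \bD\phi\ } Re_*\Lambda[n] \xrightarrow{\ +1\ }.
\end{equation}
By Theorem \ref{thm:Cayley}, $\cN$ is supported in $\Sigma$. Proposition \ref{prop:Dual}(ii) gives
\begin{equation}\label{eqn:Middle}
  \bD(\cK[n+s]) \cong \cJ_{G_0} \otimes \dots \otimes \cJ_{G_s}[n] \qquad \text{over } B.
\end{equation}
A morphism to $Re_*\Lambda[n]$ over $B$ is determined by its restriction to the connected set $U \cap B$. Hence $\bD\phi$ is, up to a unit, the product of the natural maps $\cJ_{G_j} \to Re_*\Lambda$, and its stalk at $t \in B$ is $\theta_t$. So (i) holds if and only if $\cN = 0$, and (i) implies (ii).

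It remains to deduce (i) from (iii). We may assume that $\Lambda$ is a field. Indeed, (iii) for $\bZ$ implies (iii) for every prime field $\bF_\ell$, and (i) for every $\bF_\ell$ implies (i) for $\bZ$. Suppose that $\cN \neq 0$. By \ref{fact:Artin}, the third term of \eqref{eqn:Triangle} is perverse and the second, which is $Rp_!\bD(\cF[n+s])$, lies in $\pD^{\ge 0}$. Thus $\cN \in \pD^{\ge 0}$.

\emph{Step 1: $\pH^0(\cN) \neq 0$.} Let $t$ be a general point of an irreducible component of the support of $\cN$. Let $r \ge 1$ be the codimension of this component, and let $\nu = |J(t)| \ge 1$. Near $t$, the cohomology sheaves of $\cN$ are local systems on a manifold of dimension $n-r$. If $\pH^0(\cN) = 0$, it follows that $\cH^{k-n}(\cN)_t = 0$ for $k \le r$. Then $\theta_t$ is bijective in degrees below $r$ and injective in degree $r$.

Since $Re_*\Lambda[n]$ is perverse and $t$ is general, $H^k(U_t;\Lambda) = 0$ for $k>r$. The Euler characteristic of $U_t$ is zero, by the Milnor fibration of $G_0 \cdots G_s$ \cite{Milnor68}. Therefore
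$$
  \dim H^r(U_t;\Lambda) = \sum_{k<r} (-1)^{r-1-k}\binom{\nu}{k} = \binom{\nu-1}{r-1} = \binom{\nu}{r} - \binom{\nu-1}{r}.
$$
Injectivity in degree $r$ forces $\nu \le r$, and then $\theta_t$ is bijective in all degrees. This contradicts $\cN_t \neq 0$.

\emph{Step 2: $\Phi_\Lambda$ is not surjective.} By \ref{fact:Artin}, $H^k_c(T,-)$ vanishes on $\pD^{\ge 0}$ for $k<0$. Hence $H_c^0(T,-)$ is left exact on perverse sheaves, and \eqref{eqn:Triangle} identifies the kernel of the transpose of $\Phi_\Lambda$ with
$$
  H^0_c(T, \cN) = H^0_c(T, \pH^0(\cN)).
$$
It is enough to show that $H_c^0(T, \cA) \neq 0$ for a simple subobject $\cA$ of $\pH^0(\cN)$. This is clear if $\cA$ is supported at a point.

Otherwise $n=2$ and $\cA$ is supported on a component $W$ of $E$. Generically on $W$, the local system $\cH^{-1}(\cN)$ is the kernel of $\theta_t$ in degree one. It is contained in the constant sheaf $\Lambda^{J(t)}$ and is therefore constant. So $\cA$ is the intersection complex of $W$ with constant coefficients, and $H^0_c(T,\cA) = H^1_c(\widehat{W};\Lambda)$, where $\widehat{W}$ is the normalization. The curve $\widehat{W}$ carries a nonconstant invertible function, so it has at least two punctures and this group is nonzero.
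\end{proof}

\begin{remark}\label{rem:NonIsolated}
In general (ii) does not imply (i). Let $n=4$, $s=1$, and
$$
  H = (X_1-1)^2 + (X_2-1)^3 + X_4(X_3-1)^6, \qquad G_1 = X_1 - 2.
$$
Then $\Sigma = \{(1,1,1)\} \times \bC^*$ is disjoint from $D$. The link $L$ of the transversal singularity is a circle bundle of Euler number $-1$ over an elliptic curve. By Alexander duality, the nonzero cohomology sheaves of $\cN$ are local systems on $\Sigma$ with fibers $H_1(L)$ and $H_2(L)$. Both are the first homology of the elliptic curve, on which the monodromy acts by a primitive sixth root of unity $\xi$. As $1-\xi$ is a unit in $\bZ[\xi]$, we get $R\Gamma_c(T,\cN) = 0$. Thus $\Phi$ is bijective although $\cN \neq 0$.
\end{remark}

\subsection{Classification in dimension three}
From now on in this section, $n=2$ and $G_1, \dots, G_s$ are binomials of the form \eqref{eqn:Binomial}, with arbitrary open moduli and framings. A divisor is \emph{unibranch} if its support has one branch at each of its points.

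\begin{theorem}\label{thm:Threefold}
Let $H$ be any nonzero Laurent polynomial.
\begin{enumerate}[label=(\roman*)]
  \item Let $s=1$. Put $C' = C - D$ if $D \subseteq C$, and $C' = C$ otherwise. Then $\Phi$ is bijective if and only if every singular point of $C$ is a cusp not on $D$ or an ordinary node having $D$ as a branch. The map $\Phi_{\bQ}$ is bijective if and only if $C'$ is unibranch and does not contain $D$.

  \item Let $s \ge 2$, and suppose that no point lies on all of $C, D_1, \dots, D_s$. Then $\Phi$ is bijective if and only if every singular point of the divisor $C + D_1 + \dots + D_s$ is a cusp, or an ordinary node at which two different summands cross.
\end{enumerate}
\end{theorem}

The assumption in (ii) holds, for instance, if two of the $D_j$ are distinct translates of the same subtorus.

\begin{lemma}\label{lem:Curves}
A tuple of nonzero Laurent polynomials on $(\bC^*)^2$ has $\Lambda$-normal crossings on an open set if and only if, in that set, the associated divisors satisfy the following:
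\begin{enumerate}[label=(\alph*)]
  \item no two have a common component and no three have a common point;
  \item each is unibranch;
  \item the multiplicities of their components and their pairwise local intersection numbers are units in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_1, \dots, f_b$ be reduced equations of the branches of $E$ at $t \in E$. The space $U_t$ has the homotopy type of the complement of a $b$-component link in $S^3$. So $H^1(U_t)$ is free on the classes of the $\arg f_i$, the group $H^2(U_t)$ is free of rank $b-1$, and the higher groups vanish. For $b=2$, the product of the two classes is a generator of $H^2(U_t)$ times the linking number, which is the intersection number of the branches.

If $\theta_t$ is bijective, then $|J(t)| = b$ and $\binom{b}{2} = b-1$, so $b \le 2$. At smooth points of the support of $E$ this excludes common components. The relation $|J(t)| = b \le 2$ then gives (a) and (b). Conversely, under (a) and (b), each polynomial vanishing at $t$ is a unit times a power of its own $f_i$. In degree one, $\theta_t$ is diagonal with these exponents as entries. If $b=2$, in degree two it is multiplication by the intersection number of the two divisors, up to sign. So $\theta_t$ is bijective exactly when (c) holds at $t$.
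\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Threefold}]
A point $(t,Z) \in S$ is singular exactly when all the $G_j$ vanish at $t$ and $dH + \sum_{j \ge 1} Z_j\,dG_j = 0$ there. In (ii), $S$ is therefore smooth, and we apply Theorem \ref{thm:Criterion} with $B=T$ together with Lemma \ref{lem:Curves}.

For (i), write $G = G_1$ and suppose first that $D \not\subseteq C$. Since $dG$ is nowhere zero, the singular points of $S$ lie over the finitely many points at which $C$ is smooth and tangent to $D$. Let $B$ be the complement of these points. It contains $\Sigma$, the singular locus of $C$. By Theorem \ref{thm:Criterion} and Lemma \ref{lem:Curves}, $\Phi_{\bQ}$ is bijective if and only if $C$ is unibranch. The map $\Phi$ is bijective if and only if, in addition, $C$ is reduced and meets $D$ transversally within $B$. The last condition says that no singular point of $C$ lies on $D$.

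Suppose next that $H = GH'$, so that $\tH = G \cdot (H'+Z)$. The map $(H'+Z, G): T \times \bC^* \to \bC^2$ is a submersion, whence $\bD\cF = \cJ_{H'+Z} \otimes p^*\cJ_G[6]$. The projection formula and Proposition \ref{prop:Dual}(i), applied to the pair $(H',1)$, give
$$
  \bD(\cK[3]) \cong \cJ_{H'} \otimes \cJ_G[2] \qquad \text{over } T.
$$
The proof of Theorem \ref{thm:Criterion} used the smoothness of $S$ only through \eqref{eqn:Middle}. It therefore applies with $B = T$ and with $(H',G)$ in place of $(G_0,G_1)$, the set $E$ being unchanged. By Lemma \ref{lem:Curves}, $\Phi_{\bQ}$ is bijective if and only if $C' = \{H'=0\}$ is unibranch and does not contain $D$. The map $\Phi$ is bijective if and only if, in addition, $C'$ is reduced and meets $D$ transversally. This is the stated condition on $C = C'+D$.
\end{proof}

\subsection{The closed lattice at a cusp on the brane}
Let $s=1$, and suppose that $C$ is reduced and unibranch and does not contain $D$. Let $t$ be a cusp of $C$ lying on $D$, and let $m_t \ge 2$ be the intersection number of $C$ and $D$ at $t$. The local homology group $H_1(E, E \setminus \{t\}) \cong \bZ$ is generated by a path which arrives at $t$ along $C$ and leaves along $D$. For $\Gamma = \alpha(\gamma)$, let $\delta_t(\Gamma) \in \bZ$ be the class of $\partial\gamma$ in this group.

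\begin{proposition}\label{prop:Index}
In this situation $\rho$ is injective, and its image is
$$
  \{\Gamma \in H_3(\cX^\vee, \cY) : m_t \text{ divides } \delta_t(\Gamma) \text{ for every cusp $t$ of $C$ on $D$}\}.
$$
\end{proposition}

\begin{proof}
Take $\Lambda = \bZ$ in \eqref{eqn:Triangle}, with $B$ as in the first case of the proof of Theorem \ref{thm:Threefold}(i). By the proof of Lemma \ref{lem:Curves}, $\theta_t$ is bijective at a cusp off $D$. At a cusp on $D$ it is injective, with cokernel $H^2(U_t)/m_t \cong \bZ/m_t$. So $\cN[1]$ is a sum of skyscraper sheaves $\bZ/m_t$ in degree zero. Cohomology with compact supports gives an exact sequence
$$
  0 \to H_3(T \times \bC^*, S) \to H_2(T,E) \to \bigoplus_t H^2(U_t)/m_t,
$$
in which the first map corresponds to $\rho$. The second restricts $\gamma$ to a locally finite 2-cycle on $U_t$. Since $U_t$ is the complement of $E$ in a ball of real dimension four, the boundary map identifies $H^2(U_t) = H_2^{\mathrm{BM}}(U_t)$ with $H_1(E, E \setminus \{t\})$. Hence the second map is $\delta_t$ modulo $m_t$, up to sign.
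\end{proof}

\begin{example}\label{ex:Index}
For $m \ge 2$, let
$$
  H = (Y-1)^m - (X-1)^{m+1}, \qquad G = 1 - X^{-1}Y.
$$
After rescaling, this is a member of the mirror family of $[\bC^3/(\mu_m \times \mu_{m+1})]$ with an outer brane of framing $-1$. The only singular point of $C$ is the cusp $t = (1,1)$. The curve $D = \{X=Y\}$ meets $C$ at $t$ with multiplicity $m$ and at $(2,2)$ transversally, so $\tcX^\vee$ is smooth. The real arcs of $C$ and $D$ between these two points bound a region in $\bR_{>0}^2$ with $\delta_t = \pm 1$. By Proposition \ref{prop:Index}, the cokernel of $\rho$ is $\bZ/m$.
\end{example}

\section{Compact supports}\label{sect:Compact}
In this section, $n$ and $s$ are again arbitrary. Direct images with compact supports commute with every base change, which lets us dispense with transversality.

\begin{theorem}\label{thm:Compact}
For all nonzero Laurent polynomials $H, G_1, \dots, G_s$, there are isomorphisms
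$$
  H_c^{n+s+1}(\tcX^\vee) \cong H_c^n(T, \cJ_{G_0} \otimes \dots \otimes \cJ_{G_s}) \cong H_c^{n+1}(\cX^\vee_{\log}).
$$
\end{theorem}

\begin{proof}
Let $\mu: \bC^2 \to \bC$ be the product $uv$. The retraction in the proof of Lemma \ref{lem:Conic} gives a triangle $\bZ \to R\mu_*\bZ \to \bZ_{\bC^*}[-1]$. Its dual is
\begin{equation}\label{eqn:ConicTriangle}
  \cJ[-1] \to R\mu_!\bZ \to \bZ[-2] \xrightarrow{\ +1\ }.
\end{equation}
Pull this back by $\tH$. Since $H_c^k(T \times \bG) = 0$ for $k<n+s$, base change gives
$$
  H_c^{n+s+1}(\tcX^\vee) \cong H_c^{n+s}(T \times \bG, \cJ_{\tH}).
$$
The first isomorphism now follows from Proposition \ref{prop:Dual}(i).

Put $\cB = \cJ_{G_1} \otimes \dots \otimes \cJ_{G_s}$. The space $\cX^\vee_{\log}$ is the fiber product over $T$ of $\cX^\vee$ and the pullbacks of the polar coordinate map by $G_1, \dots, G_s$. So the direct image with compact supports of its constant sheaf on $T$ is $G_0^*(R\mu_!\bZ) \otimes \cB$. By \eqref{eqn:ConicTriangle}, the second isomorphism follows once we show that $H_c^k(T,\cB) = 0$ for $k<n$.

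These groups are finitely generated, so it suffices to check this over each field $\bF_\ell$. Let $g$ be a regular function, let $i$ be the inclusion of its zero locus, and let $\cA \in \pD^{\ge 0}$. The complement of the zero locus is affine, so $i^*\cA[-1] \in \pD^{\ge 0}$ by \ref{fact:Artin}. The triangle $\cA \to \cA \otimes \cJ_g \to i_*i^*\cA[-1]$ then shows that $\cA \otimes \cJ_g \in \pD^{\ge 0}$. By induction $\cB[n] \in \pD^{\ge 0}$, and \ref{fact:Artin} gives the vanishing.
\end{proof}

\begin{remark}
If all of $D_0, \dots, D_s$ are smooth and meet transversally, as they do over $\Mreg$, then $\tcX^\vee$ is smooth and $\cX^\vee_{\log}$ is an oriented manifold with corners whose interior is $\cX^\vee \setminus \cY$. Poincar\'e-Lefschetz duality identifies the three groups of Theorem \ref{thm:Compact} with $H_{n+s+1}(\tcX^\vee)$, $H_n(T,E)$, and $H_{n+1}(\cX^\vee, \cY)$.
\end{remark}

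\begin{thebibliography}{99}

\bibitem{AB09} M. Aganagic, C. Beem,
``The geometry of D-brane superpotentials,''
\texttt{arXiv:0909.2245}.

\bibitem{AV00} M. Aganagic, C. Vafa,
``Mirror symmetry, D-branes and counting holomorphic discs,''
\texttt{arXiv:hep-th/0012041}.

\bibitem{Batyrev93} V. Batyrev,
``Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori,''
Duke Math. J. {\bf 69} (1993), 349--409.

\bibitem{BBD82} A. Beilinson, J. Bernstein, P. Deligne,
``Faisceaux pervers,''
Ast\'erisque {\bf 100} (1982), 5--171.

\bibitem{CLT13} K. Chan, S.-C. Lau, H.-H. Tseng,
``Enumerative meaning of mirror maps for toric Calabi-Yau manifolds,''
Adv. Math. {\bf 244} (2013), 605--625.

\bibitem{DKh87} V. Danilov, A. Khovanskii,
``Newton polyhedra and an algorithm for computing Hodge-Deligne numbers,''
Math. USSR-Izv. {\bf 29} (1987), 279--298.

\bibitem{Deligne74} P. Deligne,
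``Th\'eorie de Hodge, III,''
Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 44} (1974), 5--77.

\bibitem{Dimca04} A. Dimca,
{\em Sheaves in topology},
Universitext, Springer, 2004.

\bibitem{DK11} C. Doran, M. Kerr,
``Algebraic $K$-theory of toric hypersurfaces,''
Commun. Number Theory Phys. {\bf 5} (2011), 397--600.

\bibitem{FLYZ25} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong,
``Remodeling Conjecture with descendants,''
\texttt{arXiv:2504.15696}.

\bibitem{GKZ90} I. Gelfand, M. Kapranov, A. Zelevinsky,
``Generalized Euler integrals and $A$-hypergeometric functions,''
Adv. Math. {\bf 84} (1990), 255--271.

\bibitem{Hattori75} A. Hattori,
``Topology of $\bC^n$ minus a finite number of affine hyperplanes in general position,''
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 22} (1975), 205--219.

\bibitem{HV00} K. Hori, C. Vafa,
``Mirror symmetry,''
\texttt{arXiv:hep-th/0002222}.

\bibitem{KN99} K. Kato, C. Nakayama,
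``Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\bC$,''
Kodai Math. J. {\bf 22} (1999), 161--186.

\bibitem{Khovanskii77} A. Khovanskii,
``Newton polyhedra and toroidal varieties,''
Funct. Anal. Appl. {\bf 11} (1977), 289--296.

\bibitem{KM10} Y. Konishi, S. Minabe,
``Local B-model and mixed Hodge structure,''
Adv. Theor. Math. Phys. {\bf 14} (2010), 1089--1145.

\bibitem{LZ19} T.-J. Lee, D. Zhang,
``$A$-hypergeometric systems and relative cohomology,''
\texttt{arXiv:1902.01536}.

\bibitem{LM01} W. Lerche, P. Mayr,
``On $\mathcal{N}=1$ mirror symmetry for open type II strings,''
\texttt{arXiv:hep-th/0111113}.

\bibitem{LMW02} W. Lerche, P. Mayr, N. Warner,
``$N=1$ special geometry, mixed Hodge variations and toric geometry,''
\texttt{arXiv:hep-th/0208039}.

\bibitem{LY21} C.-C. M. Liu, S. Yu,
``Open/closed correspondence via relative/local correspondence,''
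Adv. Math. {\bf 410} (2022), paper no. 108696.

\bibitem{LY22} C.-C. M. Liu, S. Yu,
``Orbifold open/closed correspondence and mirror symmetry,''
\texttt{arXiv:2210.11721}.

\bibitem{Mayr01} P. Mayr,
``$N=1$ mirror symmetry and open/closed string duality,''
\texttt{arXiv:hep-th/0108229}.

\bibitem{Milnor68} J. Milnor,
{\em Singular points of complex hypersurfaces},
Ann. of Math. Stud. {\bf 61}, Princeton Univ. Press, 1968.

\bibitem{OT92} P. Orlik, H. Terao,
{\em Arrangements of hyperplanes},
Grundlehren Math. Wiss. {\bf 300}, Springer, 1992.

\bibitem{PS08} C. Peters, J. Steenbrink,
{\em Mixed Hodge structures},
Springer, 2008.

\bibitem{Saito90} M. Saito,
``Mixed Hodge modules,''
Publ. Res. Inst. Math. Sci. {\bf 26} (1990), 221--333.

\bibitem{Saito00} M. Saito,
``Mixed Hodge complexes on algebraic varieties,''
Math. Ann. {\bf 316} (2000), 283--331.

\bibitem{Stienstra98} J. Stienstra,
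``Resonant hypergeometric systems and mirror symmetry,''
in {\em Integrable systems and algebraic geometry (Kobe/Kyoto, 1997)}, 412--452, World Scientific, 1998.

\bibitem{Yu25} S. Yu,
``Hodge-theoretic open/closed correspondence,''
\texttt{arXiv:2507.09941}.

\bibitem{YZZ25} S. Yu, K. Zhang, Z. Zong,
``Multi-component open/relative/local correspondence,''
\texttt{arXiv:2512.15074}.

\end{thebibliography}

\end{document}
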